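# A short proof of the Great Picard theorem for quasiregular values

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kangasniemi and Zhu proved that a map of an exterior domain which omits sufficiently many quasiregular values has a limit at infinity. We give a short proof that uses only textbook real analysis. It shows that $C(n)K^n$ omitted values suffice.

## 1. Introduction

Let $n\ge2$, $K\ge1$ and $\Omega=\{x\in\mathbb R^n:|x|>1\}$, and let $\Sigma\ge0$ be measurable on $\Omega$. A map $f\in W^{1,n}_{\rm loc}(\Omega,\mathbb R^n)$ has a *$(K,\Sigma)$-quasiregular value* at $y\in\mathbb R^n$ if
$$
|Df|^n\le KJ_f+|f-y|^n\,\Sigma\qquad\text{a.e. in }\Omega. \tag{1}
$$
Here $|Df|$ is the operator norm and $J_f=\det Df$.

**Theorem 1.** *There is a constant $C_0=C_0(n)$ with the following property. Let $\Sigma\in L^{1-\varepsilon}(\Omega)\cap L^{1+\varepsilon}(\Omega)$ for some $\varepsilon\in(0,1)$. Suppose that a continuous map $f\in W^{1,n}_{\rm loc}(\Omega,\mathbb R^n)$ omits $q\ge C_0K^n$ distinct points $y_1,\dots,y_q$ and has a $(K,\Sigma)$-quasiregular value at each of them. Then $\lim_{|x|\to\infty}f(x)$ exists in $\mathbb R^n\cup\{\infty\}$.*

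### Previous work

With some $q=q(n,K)$, this is the main theorem of Kangasniemi and Zhu [KZ, Theorem 1.3]. The case $\Sigma=0$ is Rickman's Picard theorem [R1], [R2, Chapter IV]. For entire maps with $\Sigma=0$, other proofs were given by Eremenko and Lewis [EL], Lewis [L], and Bonk and Poggi-Corradini [BP]. Kangasniemi and Onninen [KO2] extended the method of [BP] to a Little Picard theorem for quasiregular values.

To my knowledge, the proof in [KZ] is the only previous proof of the full theorem. It has three parts.

1. Maps of infinite spherical energy are treated by reworking [KO2] on annuli. This uses degree theory, unbounded components of superlevel sets, conformal capacity and a new hunting lemma.
2. Maps of finite energy are modified on a ball so that the Little Picard theorem of [KO2] applies.
3. A separate removability theorem handles omitted values that are not asymptotic values. It rests on integrability theorems from [KO1] and [KO2].

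### What is new

The proof below uses none of these results. It needs no degree theory, capacity, Harnack inequality or maximum principle, and it has no case distinction.

The main new step is Lemma 3. The preimages of small balls about the $y_k$ are disjoint, so in any given ball one of them has small *Lebesgue measure*. One test function and the Sobolev inequality turn this fact alone into a decay estimate for the mass of $f$. We never need to know where the preimages lie or what their components look like.

It follows that the logarithm of a suitable Möbius transform of $f$ has finite $n$-energy near infinity (Section 4). Its derivative is then integrable slightly above and below the exponent $n$, which gives the limit (Section 5).

There are two by-products. The bound $C(n)K^{n(n-1)}$ from the proof of [KZ, Proposition 1.5] becomes $C(n)K^n$. Also, the hypothesis on $\Sigma$ can be weakened to $\Sigma^{1/n}\in L^{n,1}$, which is sharp in the Lorentz scale. We prove this in Section 6, which is not needed for Theorem 1.

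Several ideas are borrowed:

- Attaching one measure to all the omitted values comes from [EL] and [BP].
- The iteration in Corollary 4 is the idea behind Rickman's hunting lemma; see [BP, Lemma 2.1].
- Lemma 3 uses a Moser-type test function [M] and a Hölder splitting familiar from equations with measure data [BG].
- Studying the logarithm of $f$ on both sides of the exponent $n$ comes from [KO1] and [KO2].
- Lemma 5 is a variant of known self-improvement results for div–curl pairs [IS]. We prove it by Lipschitz truncation [AF], in the spirit of [FZ].

## 2. Preliminaries

Put $n'=n/(n-1)$ and $B_R=\{|x|<R\}$. For a ball $B$, we write $sB$ for the concentric ball with $s$ times the radius, and $z_B$ for the mean of $z$ over $B$.

Multiplying $f$ and the $y_k$ by a positive constant preserves (1). We may therefore assume $|y_j-y_k|\ge2$ for $j\ne k$.

Constants denoted by $C$ depend **only on $n$**. Constants denoted by $A$ may also depend on $K$, $y_1,\dots,y_q$ and $\|\Sigma\|_1$, which is finite by interpolation. Both may change from line to line.

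Besides the Poincaré inequality and the extension of Lipschitz functions, we use three standard facts.

**(a) Sobolev–Poincaré inequality.** If $z\in W^{1,1}(B)$ vanishes on at least half of the ball $B$, then $\|z\|_{L^{n'}(B)}\le C_S\|\nabla z\|_{L^1(B)}$, where $C_S=C_S(n)$.

**(b) Maximal functions.** Let $0\le H\in L^n(\mathbb R^n)$, and let $M$ be its uncentred Hardy–Littlewood maximal function. Then $H\le M$ a.e., $M\in L^n$, and Vitali's covering lemma gives
$$\lambda\,|\{M>\lambda\}|\le C\int_{\{M>\lambda\}}H .$$
If $w$ is a continuous Sobolev function with $|\nabla w|\le H$, then $|w(x)-w(y)|\le C|x-y|(M(x)+M(y))$; see [H].

**(c) Potential estimate** [GT, Lemma 7.16]. For continuous $z\in W^{1,1}(B)$ and $x\in B$,
$$|z(x)-z_B|\le C\int_B|\nabla z(y)|\,|x-y|^{1-n}\,dy.$$

### Pulling back vector fields

For a $C^1$ vector field $X$ on an open set containing $f(\Omega)$, put $f^\#X=(\operatorname{adj}Df)\,X(f)$. Then
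$$
|f^\#X|\le|Df|^{n-1}|X(f)|,\qquad \operatorname{div}f^\#X=(\operatorname{div}X)(f)\,J_f \tag{2}
$$
in the sense of distributions. For smooth $f$ the second formula is Piola's identity. The general case follows by mollification, which converges locally uniformly and in $W^{1,n}_{\rm loc}$.

The field $X_k(y)=-(y-y_k)/|y-y_k|^n$ is divergence free away from $y_k$. Define
$$
u_k=-\log|f-y_k|,\qquad V_k=f^\#X_k,\qquad g_k=\frac{|Df|}{|f-y_k|},\qquad E_k=\{u_k>0\}.
$$
The sets $E_k$ are pairwise disjoint. Since $\nabla u_k\cdot V_k=J_f/|f-y_k|^n$, (1) and (2) give
$$
|\nabla u_k|\le g_k,\quad |V_k|\le g_k^{n-1},\quad \operatorname{div}V_k=0,\quad g_k^n\le K\,\nabla u_k\cdot V_k+\Sigma. \tag{3}
$$
As $V_k\in L^{n'}_{\rm loc}$, the equation $\operatorname{div}V_k=0$ may be tested with any compactly supported $W^{1,n}$ function.

## 3. A uniform mass bound

Define a locally finite measure $\mu$ on $\Omega$ by
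$$
d\mu=|j|\,dx,\qquad j=\frac{nJ_f}{(1+|f|)^{n+1}}.
$$
The first lemma says that, for every $k$, the divergence of $\mathbf 1_{E_k}V_k$ is $\mu$ up to a lower-order error.

**Lemma 2.** *If $\phi\in C_c^\infty(\Omega)$ and $0\le\phi\le1$, then for every $k$,*
$$
\Big|\int\phi\,d\mu+\int_{E_k}V_k\cdot\nabla\phi\Big|\le A+A\|\nabla\phi\|_n\big(1+\mu(\operatorname{spt}\phi)\big)^{1/n'}.
$$

*Proof.* By (1),
$$
0\le\frac{n|Df|^n}{(1+|f|)^{n+1}}\le Kj+A\Sigma. \tag{4}
$$
In particular $0\le|j|-j\le A\Sigma$, so $\int\phi\,d\mu$ and $\int\phi j$ differ by at most $A$.

The $C^1$ field $X(y)=y(1+|y|)^{-n}$ has divergence $n(1+|y|)^{-n-1}$, so $\operatorname{div}f^\#X=j$. Put $Z=f^\#X+\mathbf 1_{\Omega\setminus E_k}V_k$. Since $\operatorname{div}V_k=0$,
$$
\int\phi j+\int_{E_k}V_k\cdot\nabla\phi=-\int Z\cdot\nabla\phi .
$$
Both $X$ and $-X_k$ equal $y|y|^{-n}+O(|y|^{-n})$ at infinity. Hence
$$\big|X(y)+\mathbf 1_{\{|y-y_k|\ge1\}}X_k(y)\big|\le A(1+|y|)^{-n},$$
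and therefore $|Z|\le A|Df|^{n-1}(1+|f|)^{-n}$. Since $nn'\ge n+1$, (4) gives $|Z|^{n'}\le A(|j|+\Sigma)$. Hölder's inequality finishes the proof. ∎

Fix $N=N(n)$ such that every ball of radius $3r$ can be covered by $N$ balls of radius $r/2$ centred in it.

**Lemma 3.** *There is $c_0=c_0(n)\in(0,1)$ with the following property. If $B$ is a ball with $\overline{3B}\subset\Omega$ and $|E_k\cap3B|\le c_0K^{-n}|3B|$, then*
$$
\mu(B)\le\frac{\mu(3B)}{2N}+A \tag{5}
$$
*and*
$$
\frac1{|B|}\int_B(u_k^+)^n\le A\big(1+\mu(3B)\big)^n. \tag{6}
$$

*Proof.* Replacing $f$ and $\Sigma$ by $f(x_0+rx)$ and $r^n\Sigma(x_0+rx)$ preserves (1) and $\|\Sigma\|_1$, and Lemma 2 holds on any open set. So we may assume that $B$ has radius 1. Drop the index $k$ and write
$$m=\mu(3B),\qquad \theta=|E\cap3B|\le Cc_0K^{-n}.$$
The constants $C$ below do not depend on $c_0$.

*Step 1: a logarithmic estimate.* Take $\eta\in C_c^\infty(3B)$ with $0\le\eta\le1$, $\eta=1$ on $2B$ and $|\nabla\eta|\le2$. For a number $L\ge1$ to be chosen, put
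$$
v=L+u^+,\qquad t=\|\eta g/v\|_{L^n(E)}<\infty .
$$
Test $\operatorname{div}V=0$ with $\eta^n(L^{1-n}-v^{1-n})$, which vanishes off $E$. This gives
$$
(n-1)\int_E\eta^nv^{-n}\,\nabla u\cdot V=\int_Ev^{1-n}V\cdot\nabla(\eta^n)-L^{1-n}\int_EV\cdot\nabla(\eta^n).
$$
By Hölder's inequality, the first integral on the right is at most $C\theta^{1/n}t^{n-1}$. By Lemma 2 and Young's inequality, $-\int_EV\cdot\nabla(\eta^n)\le2m+A$. Thus (3) yields
$$t^n\le CK\theta^{1/n}t^{n-1}+L^{1-n}(2Km+A).$$
By Young's inequality again, there is a constant $A_1\ge1$ of type $A$ such that
$$
t^n\le Cc_0+L^{1-n}(4Km+A_1).
$$
Let $p=(n-1)^2$ and $\tau=\min\{1,(2pC_S)^{-1}\}$. Choose $L$ by
$$L^{n-1}=2\tau^{-n}(4Km+A_1).$$
If $c_0$ is small enough, then $t\le\tau$.

*Step 2: integrability of $v$.* If $c_0$ is small, then $v^p-L^p$ vanishes on at least half of $2B$. Also $|\nabla v^p|\le p\,v^p(g/v)\mathbf 1_E$. The number $P=\|v^p\|_{L^{n'}(E\cap2B)}$ is finite because $v$ is continuous. By (a) and Hölder's inequality,
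$$
P\le L^p\theta^{1/n'}+C_S\|\nabla v^p\|_{L^1(2B)}\le L^p\theta^{1/n'}+pC_S\,tP .
$$
Since $pC_St\le\frac12$, we can absorb the last term. As $pn'=n(n-1)$, we obtain
$$
\int_{E\cap2B}v^{n(n-1)}\le C\theta L^{n(n-1)}. \tag{7}
$$
This implies (6), because $(u^+)^n\le v^{n(n-1)}\mathbf 1_E$ and $L^{n-1}\le A(1+m)$.

*Step 3: decay.* By Hölder's inequality and (7),
$$
\int_{E\cap2B}|V|\le\int_{E\cap2B}(g/v)^{n-1}v^{n-1}\le Ct^{n-1}\theta^{1/n}L^{n-1}\le Cc_0^{1/n}m+A .
$$
Apply Lemma 2 to a cutoff $\phi\in C_c^\infty(2B)$ with $\phi=1$ on $B$ and $|\nabla\phi|\le2$. We get
$$
\mu(B)\le Cc_0^{1/n}m+A(1+m)^{1/n'}.
$$
The first term is at most $m/(4N)$ if $c_0$ is small. The second is at most $m/(4N)+A$ by Young's inequality. This proves (5). ∎

Now set $C_0=1+20^n/c_0$, so that $q-1\ge20^nK^n/c_0$.

**Corollary 4.** *If $\overline{6B}\subset\Omega$, then $\mu(B)\le A$.*

*Proof.* The $E_k$ are disjoint, so in any ball one of them has relative measure at most $1/q\le c_0K^{-n}$. Hence (5) holds for every ball whose closed triple lies in $\Omega$.

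Put $B^0=B$. Given $B^i$, the choice of $N$ provides a ball $B^{i+1}$ of half its radius, centred in $3B^i$, with $\mu(3B^i)\le N\mu(B^{i+1})$. Then $6B^{i+1}\subset6B^i$, and (5) gives $\mu(B^i)\le\frac12\mu(B^{i+1})+A$. Therefore
$$\mu(B)\le2A+2^{-i}\mu(6B)\quad\text{for all }i.$$
Since $\mu(6B)<\infty$, we may let $i\to\infty$. ∎

## 4. Finite logarithmic energy

Let $R\ge20$. By disjointness, at least two indices $k$ satisfy $|E_k\cap B_{3R}|\le|B_{3R}|/(q-1)$.

Cover the annulus $\{R\le|x|\le2R\}$ by at most $C$ balls $B$ of radius $R/20$ centred in it. For each of them $\overline{18B}\subset\Omega$, so $\mu(3B)\le A$ by Corollary 4. Moreover $3B\subset B_{3R}$ and $|B_{3R}|=20^n|3B|$. So Lemma 3 applies to $B$ with either of the two indices. Summing (6) gives, for both indices,
$$
\int_{R\le|x|\le2R}(u_k^+)^n\le AR^n. \tag{8}
$$
There are finitely many pairs of indices. After relabelling, (8) therefore holds for $k=1,2$ along a sequence $R\to\infty$.

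Let $d=|y_1-y_2|$, let $\rho$ be a linear reflection, and put
$$
T(y)=d\,\rho\Big(\frac{y-y_2}{|y-y_2|^2}-\frac{y_1-y_2}{d^2}\Big).
$$
This is an orientation-preserving Möbius transformation with
$$
|T(y)|=\frac{|y-y_1|}{|y-y_2|},\qquad |DT(y)|=\frac d{|y-y_2|^2}.
$$
Since $\max_{k=1,2}|y-y_k|\ge d/2$, we have $|DT(y)|\min_{k=1,2}|y-y_k|\le2|T(y)|$.

Let $F=T\circ f:\Omega\to\mathbb R^n\setminus\{0\}$. At each point, use (1) with whichever of $y_1,y_2$ is nearer to $f$, and multiply by $|DT(f)|^n=J_T(f)$. This gives
$$|DF|^n\le KJ_F+2^n|F|^n\Sigma.$$
Define
$$U=-\log|F|,\qquad V=F^\#\big(-y/|y|^n\big),\qquad G=|DF|/|F|.$$
As in (3),
$$
|\nabla U|\le G,\quad|V|\le G^{n-1},\quad\operatorname{div}V=0,\quad G^n\le K\,\nabla U\cdot V+2^n\Sigma. \tag{9}
$$
The triangle inequality also gives $|U|\le u_1^++u_2^++\log(1+d)$.

Test $\operatorname{div}V=0$ with $\eta^nU$, where $\eta\in C_c^\infty(\Omega)$ and $0\le\eta\le1$. By (9),
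$$\int(\eta G)^n\le nK\int|U\nabla\eta|\,(\eta G)^{n-1}+2^n\|\Sigma\|_1,$$
so Young's inequality gives
$$
\int(\eta G)^n\le A\int|U\nabla\eta|^n+A .
$$
Take $\eta=1$ on $\{2\le|x|\le R\}$ and $\eta=0$ outside $B_{2R}$, with $\eta$ independent of $R$ on $B_2$ and $|\nabla\eta|\le2/R$ outside $B_R$. By (8), the right side stays bounded along our sequence $R\to\infty$. Hence
$$
\int_{|x|>2}G^n<\infty. \tag{10}
$$
So far, the only integrability of $\Sigma$ we have used is $\Sigma\in L^1$.

## 5. Existence of the limit

Call a locally Lipschitz function $\Phi:(0,\infty)\to(0,\infty)$ a *$\delta$-weight* if $t|\Phi'(t)|\le\delta\Phi(t)$ a.e. and $\Phi$ tends to $\infty$ at both $0$ and $\infty$. We interpret $t^n\Phi(t)$ as $0$ at $t=0$. For Theorem 1 we need only $\Phi(t)=t^\alpha+t^{-\alpha}$ with $0<\alpha\le\delta$.

Fix cutoffs $\zeta_R\in C_c^\infty(B_{2R})$ with $0\le\zeta_R\le1$, $\zeta_R=1$ on $B_R$ and $|\nabla\zeta_R|\le2/R$.

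**Lemma 5.** *There is $\delta=\delta(n,K)\in(0,\frac12]$ with the following property. Let $w\in W^{1,n}_{\rm loc}(\mathbb R^n)$ be continuous, let $Y$ be a divergence-free field on $\mathbb R^n$, and let $H,\sigma\in L^n(\mathbb R^n)$ be nonnegative. Suppose that*
$$
|\nabla w|\le H,\qquad|Y|\le H^{n-1},\qquad H^n\le K\,\nabla w\cdot Y+\sigma H^{n-1}.
$$
*Then $\int H^n\Phi(H)\le C\delta^{-n}\int\sigma^n\Phi(\sigma)$ for every $\delta$-weight $\Phi$.*

*Proof.* First,
$$
\int\nabla z\cdot Y=0\quad\text{for all }z\in W^{1,n}_{\rm loc}(\mathbb R^n)\text{ with }\nabla z\in L^n. \tag{11}
$$
Indeed, test $\operatorname{div}Y=0$ with $\zeta_R(z-z_{B_{2R}})$. By Poincaré's inequality, the term containing $\nabla\zeta_R$ is bounded by $C\|\nabla z\|_n\|Y\|_{L^{n'}(|x|>R)}$, which tends to $0$.

Let $M$ be the maximal function of $H$. For $\lambda>0$, the set $O_\lambda=\{M>\lambda\}$ has finite measure. By (b), $w$ agrees off $O_\lambda$ with a $C\lambda$-Lipschitz function $w_\lambda$ on $\mathbb R^n$. Their gradients agree a.e. off $O_\lambda$. So (11) applies to $w-w_\lambda$ and gives
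$$
\Big|\int_{O_\lambda}\nabla w\cdot Y\Big|=\Big|\int_{O_\lambda}\nabla w_\lambda\cdot Y\Big|\le C\lambda\int_{O_\lambda}M^{n-1}. \tag{12}
$$

Fix $\Lambda>0$ and put $\varphi=\min(\Phi,\Lambda)$, which equals $\Lambda$ near $0$ and near $\infty$. Since $t|\varphi'|\le\delta\varphi\le\varphi/2$, differentiating $t^s\varphi(t)$ shows that
$$
\frac{t^s\varphi(t)}{s+\frac12}\le\int_0^t\lambda^{s-1}\varphi(\lambda)\,d\lambda\le\frac{t^s\varphi(t)}{s-\frac12}\qquad(s\ge1). \tag{13}
$$
Let $I=\int M^n\varphi(M)$, which is finite. Multiply the weak-type inequality in (b) by $\lambda^{n-2}\varphi(\lambda)$ and integrate in $\lambda$. By (13), $I\le C\int HM^{n-1}\varphi(M)$. Hölder's inequality and the hypothesis then give
$$
I\le C\int H^n\varphi(M)\le CK\int\varphi(M)\,\nabla w\cdot Y+C\int\sigma M^{n-1}\varphi(M). \tag{14}
$$

For the first term on the right, write $\varphi(M)=\Lambda+\int_0^M\varphi'$. The constant contributes nothing, by (11). Using (12) and (13), we get
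$$
\int\varphi(M)\,\nabla w\cdot Y=\int_0^\infty\!\varphi'(\lambda)\int_{O_\lambda}\nabla w\cdot Y\,dx\,d\lambda\le C\delta\int_0^\infty\!\varphi(\lambda)\int_{O_\lambda}M^{n-1}dx\,d\lambda\le C\delta I .
$$
For the second term, note that $t^{n-1}\varphi(t)$ increases and $\varphi(t)/t$ decreases. Considering $\sigma\le\delta M$ and $M<\sigma/\delta$ separately, we get
$$
\sigma M^{n-1}\varphi(M)\le\delta M^n\varphi(M)+\delta^{-n}\sigma^n\varphi(\sigma).
$$
Thus (14) gives $I\le CK\delta I+C\delta^{-n}\int\sigma^n\Phi(\sigma)$. Choose $\delta$ with $CK\delta\le\frac12$ and absorb the first term. Since $\int H^n\varphi(H)\le I$, letting $\Lambda\to\infty$ proves the lemma. ∎

### Proof of Theorem 1

*Extending (9) to $\mathbb R^n$.* Take a smooth $\chi$ with $0\le\chi\le1$, $\chi=0$ on $B_2$ and $\chi=1$ outside $B_3$. Products with $\chi$ are extended by zero. The function
$$b=\operatorname{div}(\chi^{n-1}V)=V\cdot\nabla(\chi^{n-1})$$
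lies in $L^{n'}$ and has compact support. Its integral is zero: for $R>3$,
$$\Big|\int b\Big|=\Big|\int V\cdot\nabla\zeta_R\Big|\le C\|V\|_{L^{n'}(|x|>R)},$$
and the right side tends to $0$ by (10).

Let $W$ be the convolution of $b$ with $x/(n|B_1||x|^n)$, so that $\operatorname{div}W=b$. Since $\int b=0$, we have $W=O(|x|^{-n})$ at infinity. By Young's convolution inequality, $W\in L^s_{\rm loc}$ for some $s>n'$. Hence $W\in L^s(\mathbb R^n)$ for all $s$ near $n'$. Put
$$
w=\chi U,\qquad Y=\chi^{n-1}V-W,
$$
$$
\sigma_0=2\chi\Sigma^{1/n}+|U\nabla\chi|+|W|^{1/(n-1)},\qquad H=\chi G+\sigma_0 .
$$
Then $\sigma_0\in L^s(\mathbb R^n)$ for all $s$ near $n$, and $H\in L^n$ by (10). Also $\operatorname{div}Y=0$, $|\nabla w|\le H$ and $|Y|\le H^{n-1}$. Moreover,
$$
\chi^n\,\nabla U\cdot V=\nabla w\cdot Y+\nabla w\cdot W-U\nabla\chi\cdot\chi^{n-1}V\le\nabla w\cdot Y+2\sigma_0H^{n-1}.
$$
Together with (9), this gives
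$$
H^n\le(\chi G)^n+n\sigma_0H^{n-1}\le K\,\nabla w\cdot Y+\sigma H^{n-1},\qquad\sigma=(2K+n+1)\sigma_0 .
$$

*Conclusion.* Apply Lemma 5 with $\Phi(t)=t^\alpha+t^{-\alpha}$ and $\alpha>0$ small. It gives $H\in L^{n-\alpha}\cap L^{n+\alpha}$. Use Hölder's inequality with exponent $n+\alpha$ on $\{|x-y|\le1\}$ and exponent $n-\alpha$ on $\{|x-y|>1\}$. We obtain
$$
\omega(R):=\sup_{x\in\mathbb R^n}\int_{|y|>R}\frac{H(y)}{|x-y|^{n-1}}\,dy\longrightarrow0\qquad(R\to\infty). \tag{15}
$$

Let $z$ be $\log|F|$ or a component of $F/|F|$, and let $R>3$. Outside $B_3$ we have $|\nabla z|\le G\le H$. By (c), the oscillation of $z$ on any ball in $\{|x|>R\}$ is at most $C\omega(R)$. The same bound holds on each half-space $\{\pm x_i>R\}$, since a half-space is an increasing union of balls.

These half-spaces cover the complement of $[-R,R]^n$, and any two with different $i$ intersect. So the oscillation of $z$ outside this cube is at most $3C\omega(R)$. By (15), $z$ has a finite limit at infinity.

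Hence $F$ has a limit in $\mathbb R^n\setminus\{0\}$, and $f=T^{-1}\circ F$ has a limit in $\mathbb R^n\cup\{\infty\}$. ∎

## 6. Complement: the sharp Lorentz hypothesis

A function $h$ lies in the Lorentz space $L^{n,1}$ if $\int_0^\infty|\{|h|>t\}|^{1/n}dt<\infty$. Recall that $L^{n-\alpha}\cap L^{n+\alpha}\subset L^{n,1}\subset L^n$.

**Theorem 6.** *Theorem 1 remains true if the hypothesis on $\Sigma$ is replaced by $\Sigma^{1/n}\in L^{n,1}(\Omega)$. With $L^{n,s}$, $s>1$, in place of $L^{n,1}$, it fails for every $q$.*

*Proof.* Since $\Sigma\in L^1$, Sections 2–4 and the construction of $w,Y,H,\sigma$ are unchanged. Now $\sigma\in L^{n,1}$, and only (15) needs a new proof. Following an idea of [KKM], we adapt the weight to $\sigma$. Enlarging $\sigma$ if necessary, we may assume $\sigma\not\equiv0$.

The numbers $a_i=2^i|\{\sigma>2^i\}|^{1/n}$, $i\in\mathbb Z$, are summable. Put
$$
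\psi(t)=\sum_ia_i\min(2^{-i}t,\,2^i/t)^{\delta/n},\qquad\Phi=\psi^{1-n}.
$$
Then $\int_0^\infty\psi(t)\,dt/t<\infty$. Also $\psi\to0$ at $0$ and at $\infty$, and $\log\psi$ is a $(\delta/n)$-Lipschitz function of $\log t$. So $\Phi$ is a $\delta$-weight.

Since $\psi\ge a_i/2$ on $[2^i,2^{i+1}]$, we have $\int\sigma^n\Phi(\sigma)\le C\sum_ia_i<\infty$. Lemma 5 gives $\int H^n\Phi(H)<\infty$. By Hölder's inequality and (13), which also holds for $\Phi$,
$$
\int_0^\infty|\{H>t\}|^{1/n}dt\le C\Big(\int H^n\Phi(H)\Big)^{1/n}\Big(\int_0^\infty\psi(t)\frac{dt}t\Big)^{1/n'}<\infty .
$$
Every measurable set $S$ satisfies $\int_S|x-y|^{1-n}dy\le C|S|^{1/n}$. Therefore
$$\omega(R)\le C\int_0^\infty|\{H>t\}\setminus B_R|^{1/n}\,dt,$$
which tends to $0$ by dominated convergence. This is (15).

For sharpness, take $f(x)=(\sin\log\log(e+|x|),0,\dots,0)$ and $\Sigma=|Df|^n$. Then
$$\Sigma^{1/n}\le\frac1{(e+|x|)\log(e+|x|)}\in L^{n,s}\qquad\text{for all }s>1.$$
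Every $y$ with $|y|\ge2$ is an omitted $(K,\Sigma)$-quasiregular value, but $f$ has no limit at infinity. ∎
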